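\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{defin}{\par\medskip\noindent{\sc Definition}. }{\par\medskip}
\newenvironment{nota}{\par\medskip\noindent{\sc Notations}. }{\par\medskip}
\newenvironment{remk}{\par\medskip\noindent{\sc Remark}. }{\par\medskip}
\newenvironment{demo}{\par\medskip\noindent{\sc Proof}. }{\hfill$\square$\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Exchanging two orbits: a short proof of Arnaud's regularity theorem for minimizing measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M.-C.~Arnaud proved that if a minimizing measure of a Tonelli Hamiltonian has only zero Lyapunov exponents, then its support is $C^1$-regular almost everywhere. We give a short proof that uses neither weak KAM solutions nor semi-concavity. They are replaced by two elementary steps:
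\begin{itemize}
\item by Poincar\'e recurrence, exchanging the futures of two orbits of the support never lowers the action;
\item by Taylor's formula, this confines the limits of the secants of the support between the two Green bundles.
\end{itemize}
We also give a short proof of her count of the zero exponents.
\end{abstract}

\begin{center}{\bf R\'esum\'e}\end{center}
Nous donnons une preuve courte, sans th\'eorie KAM faible, du th\'eor\`eme de M.-C.~Arnaud sur la r\'egularit\'e du support des mesures minimisantes d'exposants nuls. Elle repose sur un \'echange d'orbites et sur le th\'eor\`eme de r\'ecurrence de Poincar\'e.

\medskip
\noindent Key words: minimizing measures, Green bundles, Lyapunov exponents, paratingent cone, recurrence.

\newpage
\tableofcontents
\newpage

\section{Introduction}

Let $M$ be a closed connected manifold of dimension $n$, and let $\pi:T^*M\to M$ be the projection. We fix a Tonelli Hamiltonian $H:T^*M\to\R$. Thus $H$ is $C^2$ and superlinear in the fibers, and its fiberwise Hessian $H_{pp}$ is positive definite. We write $(\varphi_t)$ for its flow and $L$ for its Lagrangian. For $t>0$ and $a,b\in M$, we put
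$$A_t(a,b)=\inf\Big\{\int_0^tL(\gamma,\dot\gamma)\,;\ \gamma(0)=a,\ \gamma(t)=b\Big\}.$$
An orbit is {\em minimizing} if every segment of its projection to $M$ realizes this infimum. A {\em minimizing measure} is an invariant probability measure whose support is made of minimizing orbits.

Such a support need not be a manifold, so its regularity is measured by its limits of secants. M.-C.~Arnaud discovered that these are governed by the Lyapunov exponents, first for twist maps of the annulus \cite{A11} and then for Tonelli flows in every dimension \cite{A12}.

\begin{defin}
Let $K\subset T^*M$ and $x\in K$. The {\em paratingent cone} $\Pc_xK$ consists of the limits, taken in a chart,
$$\lim_{k\to\infty}\frac{y'_k-y_k}{\eps_k},\qquad\text{where } y_k,y'_k\in K,\quad y_k,y'_k\to x,\quad \eps_k\to0^+.$$
The limits with $y_k=x$ for all $k$ form the {\em contingent cone}. Following \cite{A12}, $K$ is called {\em $C^1$-regular} at $x$ if a single Lagrangian subspace of $T_x(T^*M)$ contains all the limits of vectors contingent to $K$ at points that tend to $x$.
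\end{defin}

By a diagonal extraction, such limits of contingent vectors belong to $\Pc_xK$. The following statement therefore contains the main theorem of \cite{A12}, which is its last sentence for an ergodic measure.

\begin{thm}\label{main}
Let $\mu$ be a minimizing measure, ergodic or not, whose Lyapunov exponents vanish almost everywhere. Then, for $\mu$-almost every $x$, the cone $\Pc_x(\supp\mu)$ lies in a Lagrangian subspace. In particular, $\supp\mu$ is $C^1$-regular at $\mu$-almost every point.
\end{thm}

The Lagrangian subspace comes from a classical construction of L.~Green \cite{Gr}, which is carried out for convex Hamiltonians in \cite{CI}.

\begin{defin}
Let $V=\ker D\pi$ be the vertical bundle, and let $G_t(x)=D\varphi_t\,V(\varphi_{-t}x)$. Along a minimizing orbit, the {\em Green bundles} are $G_\pm(x)=\lim_{t\to\pm\infty}G_t(x)$.
\end{defin}

In \cite{A12}, the regularity theorem rests on a second one. We do not need it for theorem~\ref{main}, but we prove it as well.

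\begin{thm}[Arnaud]\label{count}
Let $\mu$ be an ergodic minimizing measure and let $d$ be an integer. Then $\dim(G_-\cap G_+)=d$ almost everywhere if and only if the numbers of negative, zero and positive Lyapunov exponents of $\mu$ are $n-d$, $2d$ and $n-d$.
\end{thm}

The proof of theorem~\ref{main} has a dynamical half (zero exponents force $G_-=G_+$) and a geometric half (the limits of secants are controlled by $G_-$ and $G_+$). The earlier arguments that we know are the following.
\begin{itemize}
\item In \cite{A12}, the dynamical half is theorem~\ref{count}. It is proved through a symplectic reduction, the construction of reduced Green bundles and Egorov's theorem. The geometric half uses Fathi's conjugate weak KAM solutions, their semi-concavity, and the local smoothness of $A_t$.
\item In \cite{A13}, Arnaud refined a formula of A.~Freire and R.~Ma\~n\'e \cite{FM} for the sum of the positive exponents. Her computation settles the dynamical half in a few lines, and we reproduce it as proposition~\ref{zero}.
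\item In \cite{Zh}, K.~Zhang sharpened the geometric half. Working on $\T^n$, he placed the paratingent cone of the Aubry set between the Green bundles, and deduced the paratingent form of Arnaud's theorem. He too starts from conjugate weak KAM solutions and the local smoothness of $A_t$. He then shows that these solutions are semi-concave or semi-convex in an anisotropic sense, and uses convex duality and a description of the cone between two Lagrangian subspaces.
\end{itemize}
So the shortest proof known to us combines \cite{A13} with \cite{Zh}, and nearly all of its work lies in the geometric half.

Our contribution is a proof of this half from the definition of a minimizing orbit. Suppose that exchanging the futures of two orbits of the support saves some action. By recurrence, two nearby orbits offer this saving twice. Exchanging twice restores the endpoints, which contradicts minimality. A second order expansion of the resulting inequality then gives the bound on the secants. Weak KAM solutions, the critical value, semi-concavity and Mather's graph theorem play no role, and we never differentiate $A_t$.

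These two steps have well-known ancestors. Exchanging the arcs between two crossings is the argument of Morse \cite{Mo} and of Aubry and Le Daeron \cite{AL}. An exchange over a short time is the basis of Mather's graph theorem \cite{Ma}. In optimal transport, whose link with minimizing measures is described in \cite{BB}, the exchange inequality is called $c$-monotonicity, and McCann, Pass and Warren \cite{MPW} expand it to prove Lipschitz rectifiability. The point here is that an exchange over a {\em long} time produces the Green bundles.

Section~\ref{sec2} deals with the exponents. In section~\ref{sec3} we state the bound on the secants and deduce theorem~\ref{main}. This bound is proved in section~\ref{sec4}. Subsection~\ref{sscount} contains the proof of theorem~\ref{count} and is not used elsewhere.

\section{Lyapunov exponents and the gap between the Green bundles}\label{sec2}

\subsection{Classical facts}

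\begin{nota}
From now on $\mu$ is a minimizing measure and $K=\supp\mu$. A chart of $M$ gives coordinates $(q,p)$ on $T^*M$, in which tangent vectors are written $v=(X,Y)$. For a symmetric matrix $s$, we put $s[X]=sX\cdot X$.
\end{nota}

Apart from the first variation formula and the basic theorems of ergodic theory, theorem~\ref{main} needs only the following standard facts. See \cite{Fa} for the first one, and \cite{CI,A08} for the second one.
\begin{enumerate}
\item[(F1)] The union of the minimizing orbits is compact. Each $A_t$ is continuous, and $A_{s+t}(a,b)\le A_s(a,z)+A_t(z,b)$. Equality holds when $a,z,b$ are the positions of a minimizing orbit at times $\tau-s,\tau,\tau+t$.
\item[(F2)] Minimizing orbits have no conjugate points: for $x\in K$ and $t\ne0$, the space $G_t(x)$ is the graph $\{Y=s_t(x)X\}$ of a symmetric matrix. Moreover
$$s_{-t}\le s_{-t'}\le s_{t'}\le s_t\qquad\text{for }0<t<t'.$$
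The graphs $G_\pm$ of the limits $s_\pm=\lim_{t\to\pm\infty}s_t$ are Lagrangian and invariant under $D\varphi_t$.
\end{enumerate}
We work in finitely many charts, each relatively compact in a larger one. Since $s_1$ and $s_{-1}$ are continuous, the matrices $s_t$ for $|t|\ge1$ are uniformly bounded on $K$, and $s_\pm$ are bounded and measurable. By invariance, $s_\pm$ are continuous along each orbit.

The {\em gap} $\Delta=s_+-s_-\ge0$ is a quadratic form on $T_qM$, and $H_{pp}$ is a quadratic form on $T_q^*M$. Neither depends on the chart, so $H_{pp}\Delta$ is a well-defined endomorphism of $T_qM$.

Finally, if $D\varphi_tv=(X_t,Y_t)$, linearizing $\dot q=H_p$ gives
\begin{equation}\label{lin}
\dot X_t=H_{pq}X_t+H_{pp}Y_t .
\end{equation}

\subsection{The case of vanishing exponents}

The following argument is taken from \cite{A13}.

\begin{prop}\label{zero}
If the Lyapunov exponents of $\mu$ vanish almost everywhere, then $G_-=G_+$ almost everywhere.
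\end{prop}

\begin{demo}
For $x\in K$, define isomorphisms $J_t^\pm:T_{\pi x}M\to T_{\pi\varphi_tx}M$ by $J_t^\pm X=D\pi\, D\varphi_t(X,s_\pm X)$. By (\ref{lin}), we have $\dot J_t^\pm=(H_{pq}+H_{pp}s_\pm)J_t^\pm$ in each chart. Apply Liouville's formula to both equations and subtract. This gives the identity, independent of the charts,
$$\int_0^t\tr(H_{pp}\Delta)(\varphi_\tau x)\,d\tau=\log\det\big((J_t^-)^{-1}J_t^+\big).$$
The integrand is bounded and non-negative. As $s_\pm$ are bounded, the right-hand side is at most $n\log\big(C\|D\varphi_t(x)\|\,\|D\varphi_t(x)^{-1}\|\big)$ for some constant $C$. By hypothesis this is $o(t)$ as $t\to+\infty$, for almost every $x$. Birkhoff's theorem yields $\int\tr(H_{pp}\Delta)\,d\mu=0$. Since $H_{pp}>0$ and $\Delta\ge0$, we get $\Delta=0$ almost everywhere.
\end{demo}

\subsection{The general case: proof of theorem \ref{count}}\label{sscount}

We use a quadratic form that increases along the linearized flow, as in Wojtkowski's method \cite{Wo}. Its restriction to $G_+$ is the form with which Arnaud bounds the smallest positive exponent from below \cite{A13,A16}. We observe that it also counts the exponents, with no need for a reduction.

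\begin{nota}
For a vector $v=(X,Y)$ at a point of $K$, the covector $Z(v)=Y-s_-X$ is the vertical component of $v$ in the splitting $G_-\oplus V$. We put $Q(v)=Z(v)\cdot X$. This number does not depend on the chart, and $|Q(v)|\le C\|v\|^2$.
\end{nota}

\begin{lemma}\label{mono}
We have $\frac{d}{dt}Q(D\varphi_tv)=H_{pp}[Z(D\varphi_tv)]$. In particular $t\mapsto Q(D\varphi_tv)$ is non-decreasing, and it is strictly increasing if $v\notin G_-$.
\end{lemma}

\begin{demo}
It is enough to differentiate at $t=0$. Let $(X_t,Y_t)$ and $(X'_t,Y'_t)$ be the images under $D\varphi_t$ of $v=(X,Y)$ and of $(X,s_-X)\in G_-$. Put $Z_t=Z(D\varphi_tv)$. Then
$$Q(D\varphi_tv)=Z_t\cdot X'_t+Z_t\cdot(X_t-X'_t).$$
Since $Y'_t=s_-X'_t$, the first term is the symplectic product $Y_t\cdot X'_t-Y'_t\cdot X_t$, which is constant. By (\ref{lin}), $X_t-X'_t=tH_{pp}Z_0+o(t)$, so the second term is $tH_{pp}[Z_0]+o(t)$.
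\end{demo}

The next lemma is a weak form of the dynamical criterion of \cite{A08}.

\begin{lemma}\label{decay}
If $\|D\varphi_{-t}v\|\to0$ as $t\to+\infty$, then $v\in G_+$. If $\|D\varphi_tv\|\to0$ as $t\to+\infty$, then $v\in G_-$.
\end{lemma}

\begin{demo}
Let $v=(X,Y)$ be a vector at $x\in K$ that satisfies the first hypothesis, and let $z_t=(0,Y-s_t(x)X)$. As $v-z_t\in G_t(x)$, the vectors $D\varphi_{-t}z_t$ and $D\varphi_{-t}v$ have the same projection to $TM$, which tends to $0$. As $z_t$ is vertical, $D\varphi_{-t}z_t$ lies in $G_{-t}(\varphi_{-t}x)$, whose slope is bounded. Hence $\|D\varphi_{-t}z_t\|\to0$. For $t\ge1$, lemma~\ref{mono} gives
$$Q(D\varphi_{-t}z_t)\le Q(D\varphi_{-1}z_t)\le Q(z_t)=0.$$
In the limit, the vector $z=(0,Y-s_+X)$ satisfies $Q(D\varphi_{-1}z)=0=Q(z)$. By lemma~\ref{mono} again, $z\in G_-\cap V=\{0\}$, that is $v\in G_+$.

Under the second hypothesis, argue in the same way with $z_t=(0,Y-s_{-t}(x)X)$ and $0=Q(z_t)\le Q(D\varphi_1z_t)\le Q(D\varphi_tz_t)$.
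\end{demo}

Now let $\mu$ be ergodic, and let $E^s\oplus E^c\oplus E^u$ be its Oseledets splitting according to the sign of the exponents. Since the flow is symplectic, $\dim E^s=\dim E^u$, and the symplectic orthogonals of $E^s$ and $E^u$ are $E^s\oplus E^c$ and $E^u\oplus E^c$ (see \cite{BV}). Applying lemma~\ref{decay} and taking orthogonals, we obtain almost everywhere
\begin{equation}\label{incl}
E^s\subset G_-\subset E^s\oplus E^c,\qquad E^u\subset G_+\subset E^u\oplus E^c .
\end{equation}

Let $\delta(x)$ be the least non-zero eigenvalue of $H_{pp}\Delta$ at $x$, or equivalently of $\Delta^{1/2}H_{pp}\Delta^{1/2}$. Put $\delta(x)=1$ if $\Delta(x)=0$. The function $\delta$ is measurable, bounded and positive, and $H_{pp}[\Delta X]\ge\delta\,\Delta[X]$ for all $X$.

On $G_+$ we have $Z(v)=\Delta X$ and $Q(v)=\Delta[X]$. So if $v\in G_+(x)\setminus G_-(x)$, then $Q(v)>0$, and lemma~\ref{mono} gives, for $t\ge0$,
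$$C\|D\varphi_tv\|^2\ge Q(D\varphi_tv)\ge Q(v)\exp\int_0^t\delta(\varphi_\tau x)\,d\tau.$$
By Birkhoff's theorem, for almost every $x$ all these vectors grow exponentially. Thus $G_+\cap E^c\subset G_-$. On the other hand, (\ref{incl}) gives $G_-\cap G_+\subset E^c$ and $G_+=E^u\oplus(G_+\cap E^c)$. Therefore
$$G_+=E^u\oplus(G_-\cap G_+).$$
It follows that $\dim E^s=\dim E^u=n-\dim(G_-\cap G_+)$ almost everywhere, which proves theorem~\ref{count}.

\section{Secants of the support and Green bundles}\label{sec3}

A vector $(X,Y)$ lies on the graph of a symmetric matrix $s$ exactly when the polarization identity $4\,Y\cdot w=s[X+w]-s[X-w]$ holds for all $w$. The limits of secants of $K$ satisfy a one-sided version of this identity, whatever the exponents are.

\begin{thm}\label{secant}
Let $K$ be the support of a minimizing measure, let $x\in K$ and let $(X,Y)\in\Pc_xK$. Then
\begin{equation}\label{polar}
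\forall w\in\R^n,\qquad 4\,Y\cdot w\le s_+(x)[X+w]-s_-(x)[X-w].
\end{equation}
\end{thm}

The proof is given in section~\ref{sec4}. Let us first draw the conclusion.

\medskip\noindent{\sc Proof of theorem \ref{main}}. By proposition~\ref{zero}, $s_-(x)=s_+(x)$ for almost every $x$. At such a point, (\ref{polar}) says that $Y\cdot w\le s_+(x)X\cdot w$ for all $w$, hence $Y=s_+(x)X$. So $\Pc_xK$ lies in the Lagrangian subspace $G_+(x)$.\hfill$\square$

\medskip
Inequality (\ref{polar}) also contains the known estimates at the points where $G_-\ne G_+$. Recall that the Mather set is the union of the supports of all minimizing measures.

\begin{cor}\label{mather}
Let $(X,Y)$ be paratingent to the Mather set at one of its points, and let $W=Y-\frac12(s_++s_-)X$. Then $\|W\|\le\frac12\sqrt{\|\Delta\|\,\Delta[X]}$.
\end{cor}

\begin{demo}
The Mather set is itself the support of a minimizing measure: take a convex combination, with positive weights, of countably many minimizing measures whose supports have a dense union in it. Expanding (\ref{polar}) gives $4\,W\cdot w\le\Delta[X]+\Delta[w]$. With $w=\lambda W$, we get $4\lambda\|W\|^2\le\Delta[X]+\lambda^2\|\Delta\|\,\|W\|^2$ for all $\lambda\in\R$, and the bound follows.
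\end{demo}

\begin{remk}
As $\|\Delta X\|^2\le\|\Delta\|\,\Delta[X]$, corollary~\ref{mather} implies the bound $\|Y-(2s_\pm-s_\mp)X\|\le2\sqrt{\|\Delta\|\,\Delta[X]}$ that is obtained in \cite{A12} for the Mather set. When $\Delta$ is invertible, the choice $w=2\Delta^{-1}W$ gives $4\Delta^{-1}[W]\le\Delta[X]$, which is Zhang's description of the cone between the Green bundles \cite{Zh}. The intermediate result of \cite{A12} on the pseudographs of weak KAM solutions is bypassed here, and we do not reprove it.
\end{remk}

\section{Proof of the inequality of section \ref{sec3}}\label{sec4}

\begin{nota}
We fix $t>0$ and write $y^\pm=\pi\varphi_{\pm t}(y)$ for $y\in T^*M$. The cost of exchanging the futures of two points $y,z\in K$ is
$$\Theta(y,z)=A_{2t}(y^-,z^+)+A_{2t}(z^-,y^+)-A_{2t}(y^-,y^+)-A_{2t}(z^-,z^+).$$
\end{nota}

We show that $\Theta$ is non-negative, and then we bound it from above near the diagonal.

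\subsection{An exchange never lowers the action}

\begin{lemma}\label{exchange}
We have $\Theta\ge0$ on $K\times K$.
\end{lemma}

\begin{demo}
Let $y,z\in K$ and $T>2t$. Put $a_\tau=\pi\varphi_\tau y$ and $b_\tau=\pi\varphi_\tau z$. The curve $a$ is minimizing on $[-t,T+t]$, so it costs no more than a detour along $b$. That is, by (F1),
\begin{multline*}
A_{2t}(a_{-t},a_t)+A_{T-2t}(a_t,a_{T-t})+A_{2t}(a_{T-t},a_{T+t})\\
\le A_{2t}(a_{-t},b_t)+A_{T-2t}(b_t,b_{T-t})+A_{2t}(b_{T-t},a_{T+t}).
\end{multline*}
Add the same inequality with $a$ and $b$ interchanged. The terms in $A_{T-2t}$ cancel, and there remains
$$\Theta(y,z)+\Theta(\varphi_Ty,\varphi_Tz)\ge0.$$
So, under the product flow, no point of $U=\{\Theta<0\}$ is in $U$ again at a time $T>2t$. By Poincar\'e's recurrence theorem, $(\mu\otimes\mu)(U)=0$. But $U$ is open in $K\times K=\supp(\mu\otimes\mu)$, hence it is empty.
\end{demo}

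\subsection{Moving one end of an orbit}

We now fix $x\in K$ and a chart around $\pi x$, and we write $s_{\pm t}$ for $s_{\pm t}(x)$.

\begin{lemma}\label{taylor}
As $y=(q,p)\in K$ tends to $x$ and $\xi\in\R^n$ tends to $0$, we have
\begin{align*}
A_t(y^-,q+\xi)&\le A_t(y^-,q)+p\cdot\xi+\tfrac12s_t[\xi]+o(\|\xi\|^2),\\
A_t(q+\xi,y^+)&\le A_t(q,y^+)-p\cdot\xi-\tfrac12s_{-t}[\xi]+o(\|\xi\|^2).
\end{align*}
\end{lemma}

\begin{demo}
The differential at $x$ of the map $y\mapsto(y^-,\pi y)$ has kernel $G_t(x)\cap V(x)=\{0\}$. Hence $(a,q)=(y^-,\pi y)$ are $C^1$ coordinates on $T^*M$ near $x$. Let $f(a,q)$ be the action over $[-t,0]$ of the orbit of the corresponding point $y=(q,p)$. Then $A_t\le f$, with equality when $y\in K$.

By the first variation formula, $\partial_qf=p$. This is a $C^1$ function of $(a,q)$, so $\partial_q^2f$ is continuous in $(a,q)$. For $a=x^-$, the graph of $q\mapsto\partial_qf(a,q)$ is a piece of $\varphi_t(T_a^*M)$, whose tangent space at $x$ is $G_t(x)$. Thus $\partial_q^2f(x^-,\pi x)=s_t$, and the first inequality follows from Taylor's formula for $f(y^-,\cdot)$ at $q$.

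For the second inequality, use the coordinates $(\pi y,y^+)$ and the action $g$ over $[0,t]$. This time $\partial_qg=-p$ and $\partial_q^2g(\pi x,x^+)=-s_{-t}$.
\end{demo}

\subsection{Proof of theorem \ref{secant}}

Let $y=(q,p)$ and $z=(q',p')$ run through two sequences of points of $K$ that tend to $x$, with $(z-y)/\eps\to(X,Y)$ and $\eps\to0^+$. We omit the index. Given $w\in\R^n$, put
$$\xi=\tfrac12(q'-q+\eps w),\qquad\eta=\tfrac12(q'-q-\eps w).$$
We go from $y^-$ to $z^+$ through the point $q+\xi=q'-\eta$, and from $z^-$ to $y^+$ through the point $q'-\xi=q+\eta$. By (F1) and lemma~\ref{taylor}, with $r=\frac12s_t[\xi]-\frac12s_{-t}[\eta]$, we have
\begin{align*}
A_{2t}(y^-,z^+)&\le A_t(y^-,q)+A_t(q',z^+)+p\cdot\xi+p'\cdot\eta+r+o(\eps^2),\\
A_{2t}(z^-,y^+)&\le A_t(z^-,q')+A_t(q,y^+)-p'\cdot\xi-p\cdot\eta+r+o(\eps^2).
\end{align*}
The orbits of $y$ and $z$ are minimizing, so the four terms in $A_t$ add up to $A_{2t}(y^-,y^+)+A_{2t}(z^-,z^+)$. Summing the two lines and using lemma~\ref{exchange}, we find
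$$0\le\Theta(y,z)\le-(p'-p)\cdot(\xi-\eta)+s_t[\xi]-s_{-t}[\eta]+o(\eps^2).$$
Now $\xi-\eta=\eps w$, $\xi/\eps\to\frac12(X+w)$ and $\eta/\eps\to\frac12(X-w)$. Dividing by $\eps^2$ and passing to the limit gives
$$4\,Y\cdot w\le s_t(x)[X+w]-s_{-t}(x)[X-w].$$
This holds for every $t>0$. Letting $t\to+\infty$, we obtain (\ref{polar}).\hfill$\square$

\end{document}
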